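\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\def\norm#1{\|#1\|}
\def\jb#1{\langle#1\rangle_K}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cW}{\mathcal W}\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}\newcommand{\cX}{\mathcal X}\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}\newcommand{\cN}{\mathcal N}
\newcommand{\px}{\partial_x}\newcommand{\pt}{\partial_t}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}\newcommand{\si}{\sigma}\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}\newcommand{\les}{\lesssim}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
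\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dispersion generalized Benjamin--Ono equation]{Periodic dispersion generalized Benjamin--Ono equation: Global well-posedness beyond uniform continuity and non-squeezing property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two theorems on the equation $\pt u=\px|D|^\al u+\px(u^2)$ on the circle, $1<\al\le2$. The first is global well-posedness in $H^s(\T)$ for $\frac23(1-\al)<s\le0$. This range extends below $s=\frac12(1-\al)$, where we show that the flow stops being uniformly continuous. The second is the non-squeezing property, for all times, in the symplectic phase space $H^{-1/2}(\T)$ when $\al>7/4$. The proofs do not use integrability. They rest on Bourgain spaces whose phase depends on the initial datum, as in \cite{TT,NTT,Kwak}, applied after a normal form that is carried out continuously in the frequency scale.
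\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the dispersion generalized Benjamin--Ono equation
\begin{equation}\label{eq}
\begin{cases}\pt u=\px|D|^\al u+\px(u^2),\\ u(0)=u_0,\end{cases}\qquad (t,x)\in\R\times\T,
\end{equation}
where $\T=\R/2\pi\Z$, $u$ is real-valued and $|D|^\al$ has symbol $|n|^\al$. The values $\al=1$ and $\al=2$ give the Benjamin--Ono and KdV equations. Both are completely integrable, and no such structure is known in between. The scaling $\la^\al u(\la^{\al+1}t,\la x)$ singles out the exponent $s_c=\frac12-\al$. Smooth solutions conserve the mean, the $L^2$ norm and the Hamiltonian
\[\int_\T\Big(\frac12\big(|D|^{\al/2}u\big)^2+\frac13u^3\Big)dx .\]
If $u$ is a solution, so is $c+u(t,x+2ct)$. We therefore let $H^s$ denote the space of real distributions $f=\sum_{n\ne0}f_ne^{inx}$ of mean zero, with norm $\norm{|n|^sf_n}_{\ell^2}$.

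Periodic KdV is well-posed in $L^2$ \cite{B93} and in $H^{-1/2}$ \cite{KPV,CKSTT03}. Its flow is not uniformly continuous below $H^{-1/2}$ \cite{CCT}, and the extension to $H^{-1}$ \cite{KT,KV} uses integrability. For the periodic Benjamin--Ono equation see \cite{Mol,GKT}. For $1<\al<2$ on the line, global well-posedness in $L^2$ is proved in \cite{HIKK}, and local well-posedness for $s>\frac34(1-\al)$ in \cite{AL}. On the circle, Molinet and Vento \cite{MV} obtained well-posedness for $s\ge1-\al/2$. Schippa \cite{Sch} improved this to $s>\frac32-\al$ when $\al\le\frac32$, and to $L^2$ when $\al>\frac32$. We know of no published well-posedness result in negative Sobolev spaces on the circle for $1<\al<2$.

\subsection{Well-posedness beyond uniform continuity}
Fix an even $p\in C_c^\infty(-2,2)$ with $p=1$ on $[-1,1]$, and let $P_M=p(D/M)$. The truncated equation
\begin{equation}\label{trunc}
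\pt u=\px|D|^\al u+\px P_M(P_Mu)^2
\end{equation}
is linear on the modes $|n|>2M$ and conserves the $L^2$ norm of the other modes. Hence it has a global flow $\Phi^M(t)$ on every $H^s$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1<\al\le2$ and $\frac23(1-\al)<s\le0$. For every $u_0\in H^s$ and $T_0>0$, the limit $\Phi(\cdot)u_0=\Phi^\infty(\cdot)u_0:=\lim_{M\to\infty}\Phi^M(\cdot)u_0$ exists in $C([-T_0,T_0];H^s)$. Moreover:
\begin{enumerate}
\item[(i)] If $u_{0,j}\to u_0$ in $H^s$ and $M_j\to\infty$ (the value $M_j=\infty$ is allowed), then $\Phi^{M_j}(\cdot)u_{0,j}\to\Phi(\cdot)u_0$ in $C([-T_0,T_0];H^s)$.
\item[(ii)] $\Phi(t)$ is a group, and for smooth $u_0$ it gives the smooth solution of \eqref{eq}. Thus $\Phi$ is the unique continuous extension of the smooth flow to $H^s$.
\item[(iii)] If $\norm{u_0}_{H^s}\le R$, then $\norm{\Phi(t)u_0}_{H^s}\le C(\al,s,R)(1+|t|)^{C(\al,s)}$.
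\end{enumerate}
\end{theorem}

The lower part of this range cannot be reached by a contraction argument that gives Lipschitz dependence on the data.

\begin{proposition}\label{prop:nonunif}
Let $1<\al\le2$ and $\frac23(1-\al)<s<\frac12(1-\al)$. For every small $t>0$, the map $\Phi(t)$ fails to be uniformly continuous on some bounded subset of $H^s$.
\end{proposition}

The guiding idea is the one used by Kwak \cite{Kwak} for the fourth-order cubic NLS, which goes back to Takaoka and Tsutsumi \cite{TT} and to \cite{NTT}. The resonant cubic term is evaluated at the initial datum and moved into the linear symbol. What remains is the variation of $|u_n(t)|^2$, and an integration by parts in time shows that this is smoother than it looks.

Equation \eqref{eq} is quadratic and loses a derivative, so its resonant cubic term appears only after a change of variables. We construct this change by lowering the cutoff in \eqref{trunc} continuously, removing the interactions at each scale as the cutoff passes it. Only polynomials of degree at most five have to be computed, however close $\al$ is to $1$. Flows of Hamiltonians in a cutoff parameter are familiar in physics \cite{GW,Weg}. For other normal forms for KdV-type equations see \cite{BIT,Sch,AL,CCR}.

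The integration by parts in time is delicate for rough solutions, as stressed in \cite{BLLZ}. We avoid the issue by using its outcome as a definition inside a fixed point problem. The global bound comes from the $I$-method with correction terms \cite{CKSTT03}, run through the same change of variables.

\begin{remark}
We do not claim that $\frac23(1-\al)$ is optimal; for $\al=2$ it is not \cite{KT}. It is the exponent at which our estimate for the variation of $|u_n|^2$ stops closing (Lemma \ref{lem:action}). Uniqueness is meant in the sense of (i) and (ii), since $u^2$ is not defined for general $u\in H^s$ with $s<0$.
\end{remark}

\subsection{Non-squeezing property}
Equation \eqref{eq} is Hamiltonian for the symplectic form $\int u\,\px^{-1}v\,dx$, whose natural phase space is $H^{-1/2}$. The Darboux coordinates are $z_n(u)=n^{-1/2}u_n$, $n\ge1$, and we put $\norm u_*^2=\sum_{n\ge1}|z_n(u)|^2$.

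Gromov's theorem \cite{Gro} was first carried over to PDEs by Kuksin \cite{Kuk} and Bourgain \cite{B94}. It was proved for KdV in \cite{CKSTT05}, for higher-order KdV equations in \cite{HK}, and for the fourth-order NLS in \cite{Kwak}. In these works the flow is locally Lipschitz on the phase space. For $7/4<\al<2$, the flow of \eqref{eq} exists on $H^{-1/2}$ by Theorem \ref{thm:main}, but it is not uniformly continuous on bounded sets by Proposition \ref{prop:nonunif}. Non-squeezing holds nevertheless.

\begin{theorem}\label{thm:ns}
Let $7/4<\al\le2$, $0<r_1<r_2$, $u_*\in H^{-1/2}$, $n_0\ge1$, $z\in\C$ and $t\in\R$. Then there is $u_0\in H^{-1/2}$ such that
\[\norm{u_0-u_*}_*\le r_2\qquad\text{and}\qquad|z_{n_0}(\Phi(t)u_0)-z|>r_1 .\]
\end{theorem}

\textbf{Organization of paper.} Section \ref{sec:pre} contains notation, resonance bounds and function spaces. The change of variables is built in Section \ref{sec:nf}, and the local theory in Section \ref{sec:local}. Section \ref{sec:global} proves the global bound, Theorem \ref{thm:main} and Proposition \ref{prop:nonunif}. Theorem \ref{thm:ns} is proved in Section \ref{sec:ns}.

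\section{Preliminaries}\label{sec:pre}

Fix $\al$ and $s$ as in Theorem \ref{thm:main}, and set
\[\ga=\al-1,\quad\si=-s,\quad\ka=\min(2\si,\ga),\quad r=\ka-\si,\quad\nu=\begin{cases}1/2,&\si<1/2,\\1/4,&\si\ge1/2.\end{cases}\]
Since $0\le3\si<2\ga\le2$, we have
\begin{equation}\label{num}
3\si<\ga+\ka\le2\ga,\qquad2\si<\ga+\tfrac12,\qquad\si+\nu<1,\qquad r=\min(\si,\ga-\si),
\end{equation}
and $r>1/4$ when $\si\ge1/2$. Let $\ep=(2\ga-3\si)/100$, $b=\frac12+\ep$ and $b'=\frac12-\ep$.

Let $R\ge1$. Implicit constants depend only on $\al,s,R$, and $K$ is a real parameter that is large depending on these. We put
\[\rho=K^\si,\qquad\delta=K^{\si-\ga},\qquad T=K^{-(\al+1)/2}.\]
For a scale $\La\ge K$ we write $\la=\La/K$. The symbol $\la^{0-}$ stands for a negative power of $\la$ depending only on $\al,s$. It is integrable against $d\La/\La$.

Let $\jb\xi=j(\xi/K)$, where $j$ is smooth, even and nondecreasing on $[0,\infty)$, with $j=1$ on $[0,2]$ and $j(\xi)=\xi$ for $\xi\ge3$. Given a norm $\cX$, let $\norm u_{\cX^\theta}=\norm{\jb D^\theta u}_\cX$. With $\norm f_\cH=\norm{f_n}_{\ell^2}$,
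\begin{equation}\label{equiv}
\tfrac13\norm f_{H^s}\le\norm f_{\cH^{-\si}}\le3\rho\norm f_{H^s}.
\end{equation}

Write $\omega(\xi)=\xi|\xi|^\al$ and $L=i\omega(D)$. Let $\Gamma_j$ be the set of $j$-tuples of nonzero integers with sum zero. On $\Gamma_j$, put $\Omega=\sum\omega(n_i)$ and let $N_1\ge\dots\ge N_j$ be the numbers $|n_i|$ in order. On $\Gamma_4$, let $d_1\le d_2\le d_3$ be the absolute values of $n_1+n_2$, $n_1+n_3$, $n_1+n_4$. Then $d_3\sim N_1$. We call a quadruple \emph{resonant} if $d_1=0$.

\begin{lemma}\label{lem:res}
On $\Gamma_3$ we have $|\Omega|\gtrsim N_1^\al N_3$. On $\Gamma_4$ we have $|\Omega|\gtrsim N_1^{\al-2}d_1d_2d_3\gtrsim N_1^\ga d_1d_2$. For $\theta>1/2$,
\begin{equation}\label{CS}
\sum_{\Gamma_4,\ d_1\ne0}(d_1d_2)^{-\theta}\prod_{i=1}^4|f_i(n_i)|\les\prod_{i=1}^4\norm{f_i}_{\ell^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $x=n_1+n_2$, $y=n_1+n_3$, $z=n_1+n_4$. Since $\omega$ is odd,
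\[2\Omega=\int_{-x/2}^{x/2}\int_{-y/2}^{y/2}\int_{-z/2}^{z/2}\omega'''(s_1+s_2+s_3)\,ds_3\,ds_2\,ds_1 .\]
Here $|s_1+s_2+s_3|\le N_1$, and $\omega'''(\xi)=c|\xi|^{\al-2}$ with $c>0$. This gives the bound on $\Gamma_4$, and taking $n_4=0$ gives the bound on $\Gamma_3$. For \eqref{CS}, separate $(d_1d_2)^{-\theta}f_4$ from $f_1f_2f_3$ by Cauchy--Schwarz, and note that $n_4$ and any two of $x,y,z$ determine the quadruple.
\end{proof}

For a space-time function $u$, let $\tilde u(\tau,n)$ be its Fourier transform, and let $u^\sharp$ be the function with transform $|\tilde u|$. Define
\[\norm u_\cA=\norm{\tilde u}_{\ell^2_nL^1_\tau},\qquad\norm u_\cW=\norm{\tilde u}_{\ell^1_nL^1_\tau},\qquad\norm u_\cL=\norm{u^\sharp}_{L^4(\R\times\T)},\]
and let $\cL'$ be the dual of $\cL$. Since $\norm u_\cL^2=c\norm{|\tilde u|*|\tilde u|}_{L^2}$, all four norms are monotone in $|\tilde u|$. Multilinear operators can therefore be estimated from the size of their symbols alone. Negative powers of $|D|$ discard the zero mode, and we write $\cD=\La^{-\ga}|D|^{-1}$.

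\begin{lemma}\label{lem:prod}
For $\cX\in\{\cA,\cL,\cL'\}$,
\begin{gather}
\norm{fg}_\cX\les\norm f_\cW\norm g_\cX,\qquad\norm{fgh}_{\cL'}\les\norm f_\cL\norm g_\cL\norm h_\cL,\label{p1}\\
\norm{|D|^{-1/2}(f\phi)}_\cL\les\norm f_\cA\norm\phi_\cL.\label{p2}
\end{gather}
If $f$ and $\phi$ have frequencies in $[-2\La,2\La]$, then $\norm f_\cW\les\La^{1/2}\norm f_\cA$ and
\begin{gather}
\norm{\cD f}_\cW\les K^{-\ga}\la^{-\si}\la^{0-}\norm f_{\cA^{-\si}},\label{p3}\\
\norm{f\,\jb D^{-r}\phi}_\cL\les K^{1/2}\la^\nu\norm f_\cA\norm\phi_\cL.\label{p4}
\end{gather}
\end{lemma}
\begin{proof}
The bounds \eqref{p1} follow from Young's and H\"older's inequalities and duality. For \eqref{p2}, use $\norm{f^\sharp}_{L^\infty_tL^2_x}\les\norm f_\cA$ and $|D|^{-1/2}:L^{4/3}_x\to L^4_x$. The bounds in $\cW$ follow from Cauchy--Schwarz in $n$; for \eqref{p3} note that $\si+\max(\si-\frac12,0)<\ga$. If $\si<1/2$, then \eqref{p4} follows from \eqref{p1}. If $\si\ge1/2$, then $r>1/4$, and Bernstein's inequality gives $\norm{f^\sharp}_{L^\infty_tL^4_x}\les\La^{1/4}\norm f_\cA$ and $\norm{\jb D^{-r}\phi^\sharp}_{L^4_tL^\infty_x}\les K^{1/4}\norm\phi_\cL$.
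\end{proof}

Let $\mu$ be a real odd function on $\Z$ with
\begin{equation}\label{mu}
|\mu(n)-\omega(n)|\les\delta^2|n|^\ga .
\end{equation}
The Bourgain space adapted to $\mu$ has the norm
\[\norm u_{Y^{\theta,\beta}}=\norm{\jb n^\theta(1+|\tau-\mu(n)|)^\beta\tilde u}_{\ell^2_nL^2_\tau}.\]
As $\delta$ is small, the lower bounds in Lemma \ref{lem:res} remain true with $\mu$ in place of $\omega$.

Fix $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, and let $\eta_T(t)=\eta(t/T)$. We use the following standard facts, whose constants do not depend on $\mu$ (see \cite[Section 2.6]{Tao}):
\begin{itemize}
\item $Y^{0,b}\subset\cA\subset C_t\cH$, and $Y^{0,\frac12-\frac1q}\subset L^q_t\cH$ for $2\le q<\infty$.
\item $\norm{\eta_Tu}_{Y^{0,\beta}}\les T^{\beta'-\beta}\norm u_{Y^{0,\beta'}}$ for $-\frac12<\beta\le\beta'<\frac12$.
\item Multiplication by the indicator of a time interval is uniformly bounded on $Y^{0,b'}$.
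\item $\norm{\eta(t)\int_0^te^{i(t-t')\mu(D)}F\,dt'}_{Y^{0,b}}\les\norm F_{Y^{0,-b'}}$.
\end{itemize}

\begin{lemma}[$L^4$ estimate]\label{lem:L4}
If $\beta>\frac{\al+2}{4(\al+1)}$, then $\norm u_\cL\les\norm u_{Y^{0,\beta}}$. In particular $\cL'\subset Y^{0,-b'}$, and
\begin{equation}\label{shortL4}
\norm{\eta_Tu}_\cL^4\les TK^{\frac12+12\ep}\norm u_{Y^{0,b}}^4 .
\end{equation}
\end{lemma}
\begin{proof}
We follow Bourgain \cite{B93}. We may assume that $\beta<1/2$ and that $u$ has only positive frequencies. By Cauchy--Schwarz applied to $u^2$, it suffices to bound
\[\sum_{0<k<n}(1+|\tau-\mu(k)-\mu(n-k)|)^{1-4\beta}\]
uniformly in $\tau$ and $n$. The function $\omega(k)+\omega(n-k)$ has second derivative $\gtrsim n^\ga$ on $(0,n)$, and it differs from $\mu(k)+\mu(n-k)$ by $O(n^\ga)$. So for $H\ge1$, the number of $k$ with $|\tau-\mu(k)-\mu(n-k)|\le H$ is
\[\les\min\big(n,\,1+(H/n^\ga)^{1/2}\big)\les H^{1/(\al+1)}.\]
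The sum is therefore bounded when $4\beta-1>1/(\al+1)$. Taking $\beta=\frac{\al+2}{4(\al+1)}+\ep$ gives $\norm{\eta_Tu}_\cL^4\les T^{\frac\al{\al+1}-8\ep}\norm u^4_{Y^{0,b'}}$, which implies \eqref{shortL4}.
\end{proof}

\section{Normal form along the frequency scale}\label{sec:nf}

\subsection{The symbols}
To a symmetric function $f$ on $\Gamma_j$ with $f(-\vec n)=\overline{f(\vec n)}$ we attach the real vector field
\[X_f(u)_n=in\sum_{n_1+\dots+n_{j-1}=n}f(n_1,\dots,n_{j-1},-n)\,u_{n_1}\cdots u_{n_{j-1}} .\]
Let $q=q_\La=\prod_{i\le3}p(n_i/\La)$ and $\dot q=\La\partial_\La q$. Then $Q_\La(u):=X_q(u)=\px P_\La(P_\La u)^2$.

A prime on a map denotes its differential, and $[X,\tilde X]=X'[\tilde X]-\tilde X'[X]$. Expanding the definitions gives $[X_f,L]=X_{i\Omega f}$ and $[X_f,X_q]=X_{\{f,q\}}$, where
\begin{equation}\label{bracket}
\{f,q\}=(j+1)\operatorname{Sym}\big[\,ik\,f(n_1,\dots,n_{j-1},k)\,q(-k,n_j,n_{j+1})\big],\qquad k=n_j+n_{j+1}.
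\end{equation}
Here $\operatorname{Sym}$ is the average over permutations, and terms with $k=0$ are omitted. Define
\[a_3=\frac{\dot q}{i\Omega},\qquad a_4=-\frac{\one_{N_3\ge2N_4}\{a_3,q\}}{i\Omega},\qquad g_4=\one_{N_3<2N_4}\{a_3,q\},\qquad g_5=\{a_4,q\}.\]

\begin{lemma}\label{lem:symb}
These four symbols are supported in $\La/4\le N_1\le2\La$, the symbol $g_4$ is real and even, and
\[|a_3|\les\frac{\La^{-\al}}{N_3},\qquad|a_4|\les\frac{\La^{-2\al}}{N_4},\qquad|g_4|\les\La^{-\al},\qquad|g_5|\les\frac{\La^{-\al-\ga}}{N_5}.\]
\end{lemma}
\begin{proof}
The support properties are clear, and the bound for $a_3$ is Lemma \ref{lem:res}. By \eqref{bracket},
\begin{equation}\label{aq}
\{a_3,q\}=\frac23\sum_{i<l}\frac{k\,\dot q(n_i,n_l,k)}{\Omega(n_i,n_l,k)}\,q(-k,n_{i'},n_{l'}),\qquad k=-n_i-n_l,
\end{equation}
where $i',l'$ are the two remaining indices. This is real and even. We claim that
\begin{equation}\label{comm}
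|\{a_3,q\}|\les\La^{-\al}N_3/N_4 .
\end{equation}
Each term of \eqref{aq} is $O(\La^{1-\al}/N_4)$, so we may assume $N_3\ll\La$. Order the frequencies so that $|n_i|=N_i$. The term $(i,l)=(3,4)$ vanishes, and the term $(1,2)$ is $O(\La^{-\al})$. For $i\le2<l$ we use $\al\ge1$ to write
\[\Omega(n_i,n_l,k)=-n_l\,\omega'(n_i)\big(1+O(N_3/\La)\big).\]
Since $q$ and $\dot q$ have Lipschitz constant $O(1/\La)$, the term $(i,l)$ equals
\[\frac{\psi(n_i)}{n_l}+O\Big(\frac{\La^{-\al}N_3}{N_4}\Big),\qquad\psi(\xi)=\frac{\xi\,\dot q(\xi,0,-\xi)\,q(\xi,-\xi,0)}{\omega'(\xi)} .\]
The function $\psi$ is odd, $|\psi'|\les\La^{-\al}$, and $|n_1+n_2|\le2N_3$. Hence $|\psi(n_1)+\psi(n_2)|\les\La^{-\al}N_3$, and \eqref{comm} follows.

The bound for $g_4$ is now immediate. If $N_3\ge2N_4$, then $|n_i+n_4|\sim N_i$ for $i\le3$, so $|\Omega|\gtrsim N_1^\al N_3$ by Lemma \ref{lem:res}. This gives the bound for $a_4$. Finally, each term of $g_5$ is $\les\La^{-2\al}|k|/\min(|k|,N_5)\les\La^{1-2\al}/N_5$.
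\end{proof}

\subsection{The change of variables}
Let $K\le M\le\infty$ and $V_\La=X_{a_3}+X_{a_4}$. Consider the two ordinary differential equations in $\La$
\begin{align}
\La\partial_\La w&=V_\La(w),&w(K)&=v,\label{w}\\
\La\partial_\La F&=V_\La'(w)[F]+X_{g_4}(w)+X_{g_5}(w),&F(M)&=0.\label{F}
\end{align}
We write $\Psi_M(v)=w(M)$ and $F_\La=F(\La)$. For $M<\infty$ both equations involve only the modes $|n|\le2M$, and they act separately at each time.

Suppose that $M<\infty$ and that $u(t)=\Psi_M(v(t))$ solves \eqref{trunc}. The defect $\hat F=\pt w-Lw-Q_\La(w)$ vanishes at $\La=M$, and
\[\La\partial_\La\hat F=V_\La'(w)[\hat F]+[V_\La,L]+[V_\La,Q_\La]-X_{\dot q}.\]
By the choice of $a_3$ and $a_4$, this is equation \eqref{F}. Therefore
\begin{equation}\label{weq}
\pt w=Lw+Q_\La(w)+F_\La\qquad\text{for all }\La\in[K,M].
\end{equation}

For any $v$, we separate the cubic part of $F_K$ by writing $F_K=-X_G(v)+\cR$, where $G=\int_K^Mg_4\,\frac{d\La}\La$ and
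\begin{equation}\label{R}
\cR=-\int_K^M\Big(X_{g_4}(w)-X_{g_4}(v)+X_{g_5}(w)+V'_\La(w)[F_\La]\Big)\frac{d\La}\La .
\end{equation}
The symbol $G$ is real, even and supported in $N_1\gtrsim K$, and $|G|\les N_1^{-\al}$.

\begin{proposition}\label{prop:nf}
The following hold uniformly in $M$.
\begin{enumerate}
\item[(i)] On balls of radius $O(\rho)$ in $\cH^{-\si}$, the maps $\Psi_M-I$ and $\Psi_M^{-1}-I$ are defined, vanish at $0$, and have Lipschitz constant $O(\delta)$. They converge uniformly as $M\to\infty$.
\item[(ii)] Let $\norm v_{\cA^{-\si}}\les\rho$ and $\Theta:=\norm v_{\cL^{-\si}}\les\rho$. Then \eqref{w} and \eqref{F} have unique solutions, and
\[\norm{w-v}_\cA\les\delta\rho,\quad\norm{w-v}_\cL\les\delta\Theta,\quad\norm{F_\La}_{\cL'^{-\ka}}\les K^{-\ga}\Theta^3,\quad\norm\cR_{\cL'^{-r}}\les K^{-\ga}\delta\Theta^3 .\]
\item[(iii)] On such a ball of $\cA^{-\si}\cap\cL^{-\si}$, the maps $v\mapsto F_K\in\cL'^{-\ka}$ and $v\mapsto\cR\in\cL'^{-r}$ have Lipschitz constants $O(K^{2\si-\ga})$ and $O(K^{3\si-2\ga})$. They converge as $M\to\infty$. The part of $\cR$ with frequencies above $2\La$ has norm $\les\rho\la^{0-}$.
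\end{enumerate}
\end{proposition}
\begin{proof}
At scale $\La$ all functions may be restricted to $|n|\le2\La$. Removing a weight $\jb n^{-\theta}$, $\theta\ge0$, then costs $\la^\theta$. We also use repeatedly that
\begin{equation}\label{out}
|n|\jb n^{-\theta}\les\La\la^{-\theta}\qquad(|n|\le2\La,\ 0\le\theta\le1).
\end{equation}

\emph{Step 1: the flow.} By Lemma \ref{lem:symb} and $1\le2\La/|n_i|$, the multipliers of $X_{a_3}$ and $X_{a_4}$ are bounded by constant multiples of
\[\La^{-\ga}\sum_i|n_i|^{-1}\qquad\text{and}\qquad\La^{-2\ga}\sum_{i<l}|n_in_l|^{-1},\]
where the sums run over the inputs. So in each term, every input but one carries the operator $\cD$. By \eqref{p1} and \eqref{p3}, if $\norm w_{\cA^{-\si}}\les\rho$ then
\[\norm{V_\La(w)}_\cX\les\delta\la^{0-}\norm w_{\cX^{-\si}},\qquad\cX=\cA,\cL,\]
and the corresponding difference estimate holds in $\cA\cap\cL$. The same proof works for functions of $x$ alone, with $\ell^2$ and $\ell^1$ in place of $\cA$ and $\cW$. Picard iteration for \eqref{w}, forward from $K$ or backward from $M$, gives (i) and the bounds for $w-v$.

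\emph{Step 2: the source terms.} By \eqref{p1}, \eqref{out} and Step 1,
\begin{align*}
\norm{X_{g_4}(w)}_{\cL'^{-\ka}}&\les K^{-\ga}\la^{3\si-\ga-\ka}\Theta^3,\\
\norm{X_{g_4}(w)-X_{g_4}(v)}_{\cL'^{-r}}&\les K^{-\ga}\la^{2\si-\ga-r}\delta\Theta^3 .
\end{align*}
The two powers of $\la$ are equal, and they are negative by \eqref{num}.

The multiplier of $X_{g_5}$ is $\les\La^{-\al-\ga}\big(|n|\sum_i|n_i|^{-1}+1\big)$. For the first part we use \eqref{out} and apply \eqref{p3} to one factor. This gives the bound $K^{-\ga}\la^{2\si-\ga-r}\delta\Theta^3$ in $\cL'^{-r}$. For the second part we argue by duality and apply \eqref{p4} to one factor and the test function. This gives $K^{-\frac12-\ga}\la^{4\si+\nu-1-2\ga}\delta\Theta^3$. By \eqref{num} we conclude that
\[\norm{X_{g_5}(w)}_{\cL'^{-r}}\les K^{-\ga}\la^{0-}\delta\Theta^3 .\]

\emph{Step 3: the linear term.} We claim that
\begin{equation}\label{lin}
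\norm{V'_\La(w)[F]}_{\cL'^{-r}}\les\delta\la^{0-}\norm F_{\cL'^{-\ka}}.
\end{equation}
Let $n_w$ and $n_F$ be the input frequencies of $X_{a_3}'(w)[F]$, and $n$ the output frequency. Including the weights, its multiplier is
\[\les\La^{-\ga}\la^{\ka-r}|n_w|^{-1}+\La^{-\al}\la^\ka\jb n^{-r}+\La^{-\ga}\la^{-r}\jb{n_F}^\ka|n_F|^{-1}.\]
\begin{itemize}
\item Since $\ka-r=\si$, the first term contributes $\delta\la^{0-}$ by \eqref{p3}.
\item By duality and \eqref{p4}, the second contributes $\delta\la^{\si+\nu+\ka-1-\ga}$.
\item By duality and \eqref{p2}, the third contributes $\delta\la^{\si-\ga-r+\max(\ka-1/2,0)}$.
\end{itemize}
All exponents are negative by \eqref{num}. The term $X_{a_4}'(w)[F]$ has the same structure with one more factor $\La^{-\al}w$, whose $\cW$ norm is $O(\delta)$ by \eqref{p3}. This proves \eqref{lin}.

Since $r\le\ka$, Steps 2 and 3 solve \eqref{F} by a Neumann series in $\cL'^{-\ka}$ and bound \eqref{R}. This proves (ii). All the estimates are multilinear, so they apply to differences. The factors $\la^{0-}$ give the convergence in $M$ and the bound on the high frequencies of $\cR$.
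\end{proof}

\section{Local theory with a data-dependent phase}\label{sec:local}

Splitting $G$ into its resonant and non-resonant parts, we write
\[-X_G(v)_n=i\zeta_n(v)v_n+\cN(v)_n,\qquad\zeta_n(v)=n\sum_{k\ge1}Z(n,k)|v_k|^2 .\]
Here $\cN=-X_{G\one_{d_1\ne0}}$, and $Z(n,k)=-cG(n,-n,k,-k)$ with $c=6$ for $k\ne|n|$ and $c=3$ for $k=|n|$. Thus $Z$ is real and even in $n$, and
\begin{equation}\label{Z}
|Z(n,k)|\les\max(|n|,k,K)^{-\al}.
\end{equation}

Let $\norm{v_0}_{\cH^{-\si}}\le R\rho$. Following \cite{TT,Kwak}, we choose
\[\mu(n)=\omega(n)+\zeta_n(v_0).\]
Since $2\si\le\al$, the bound \eqref{Z} gives $|\zeta_n(v_0)|\les|n|\max(|n|,K)^{2\si-\al}\le\delta^2|n|^\ga$. So \eqref{mu} holds. Equation \eqref{weq} at $\La=K$ becomes
\begin{equation}\label{veq}
\pt v_n=i\mu(n)v_n+i\theta_nv_n+\big(Q_K(v)+\cN(v)+\cR(v)\big)_n,\qquad\theta_n=n\sum_{k\ge1}Z(n,k)J_k,
\end{equation}
where $J_k=|v_k(t)|^2-|v_k(0)|^2$.

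We now integrate by parts in $J_k$. Let
\[B_k(v)=-k\sum_{\Gamma_4,\ d_1\ne0,\ n_4=-k}\frac G\Omega\,v_{n_1}v_{n_2}v_{n_3}v_{n_4}.\]
For $M<\infty$, a solution satisfies $\pt B_k(v)=v_{-k}\cN(v)_k+B_k'(v)[Q_K(v)+F_K]$. Since $\mu$ and $\theta$ are real, it follows that
\begin{equation}\label{J}
\begin{aligned}
J_k(t)=2\operatorname{Re}\Big\{&B_k(v(t))-B_k(v(0))\\
&+\int_0^t\Big(v_{-k}\big(Q_K(v)+\cR\big)_k-B_k'(v)[Q_K(v)+F_K]\Big)dt'\Big\}.
\end{aligned}
\end{equation}
From now on, \eqref{J} is the \emph{definition} of $J_k$, and hence of $\theta_n$, for every real $v\in Y^{-\si,b}$ of norm $O(\rho)$ and every $M\le\infty$. Proposition \ref{prop:nf} applies to such $v$ by Lemma \ref{lem:L4}.

\subsection{Existence}

\begin{lemma}\label{lem:action}
If $\norm v_{Y^{-\si,b}}\les\rho$, then $\sup_{n,\,|t|\le T}|\theta_n(t)|\les K^{\al/2}$. In this supremum norm, $v\mapsto\theta$ has Lipschitz constant $O(K^{\al/2}/\rho)$.
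\end{lemma}
\begin{proof}
By \eqref{Z}, it suffices to show $\sum_k\jb k^{-\ga}|J_k|\les K^{\ga+\al/2}$. By Lemma \ref{lem:res}, the multiplier of $\sum_k\jb k^{-\ga}|B_k|$ is
\begin{equation}\label{Bmult}
\les K^{-2\ga}\jb{N_1}^{-3\ga}(d_1d_2)^{-1}.
\end{equation}
Since $4\si\le3\ga$, \eqref{CS} bounds the boundary terms by $K^{-2\ga}\rho^4\le\rho^2$.

We have $\norm{Q_K(v(t))}_\cH\les K^{3/2}\rho^2$. So, using \eqref{CS} once more, the two terms containing $Q_K$ contribute $\les TK^{3/2}\rho^3\le K^{\ga+\al/2}$.

Since $r-\ga\le-\si$, the term containing $\cR$ contributes
\[\les\norm{\one_{[0,t]}v}_{\cL^{-\si}}\norm\cR_{\cL'^{-r}}\les\rho^2 .\]

It remains to treat $B_k'(v)[F_K]$. The weights of the four factors cost at most $\jb{N_1}^{3\si+\ka}$. This is absorbed by \eqref{Bmult} because $3\si+\ka\le3\ga$. Split the sum according to which factor $v$ forms, together with $F_K$, the pair whose frequency sum has size $d_1$. Put the time cutoff on that factor, and use $(d_1d_2)^{-1}\le d_1^{-2}$. Since $\norm{|D|^{-2}(fg)}_\cW\les\norm f_\cA\norm g_\cA$, the contribution is
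\[\les K^{-2\ga}\norm{F_K}_{\cL'^{-\ka}}\norm{\one_{[0,t]}v}_{\cL^{-\si}}\norm v_{\cA^{-\si}}^2\les K^{6\si-3\ga}\le K^\ga .\]
As $\rho^2\le K^{\ga+\al/2}$, this proves the first claim. Differences are estimated in the same way, using Proposition \ref{prop:nf}(iii).
\end{proof}

\begin{lemma}\label{lem:multi}
On balls of radius $O(\rho)$ in $Y^{-\si,b}$, the maps $v\mapsto\cN(v)$ and $v\mapsto\eta_TQ_K(\eta_Tv)$ take values in $Y^{-\si,-b'}$ and have Lipschitz constant $O(K^{-\ep})$.
\end{lemma}
\begin{proof}
We test against $\phi\in Y^{\si,b'}$ and replace all Fourier transforms by their absolute values.

For $\cN$, the multiplier including the weights is $\les N_1^{-\ga}\jb{N_1}^{2\si}$, with $N_1\gtrsim K$. One of the four modulations is $\gtrsim N_1^\ga d_1d_2$. It yields the gain
\[(N_1^\ga d_1d_2)^{-b'}\les N_1^{-\ga/2+5\ep}(d_1d_2)^{-1/2-\ep}.\]
Apply \eqref{CS} at each time, with that factor in $L^2_t\cH$ and the other three in $L^6_t\cH$. Since $2\si-\frac32\ga+5\ep<-\ep$, the Lipschitz constant is $\les K^{-3\ga/2+5\ep}\rho^2\le K^{-\ep}$.

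For $Q_K$, all frequencies are at most $2K$, and all three factors carry $\eta_T$. One modulation is $\gtrsim N_1^\al N_3$, and
\[|n|(N_1^\al N_3)^{-b'}\les K^{1-\al/2+4\ep}N_3^{-1/2-\ep}.\]
The last factor is square summable. Place the function with the largest modulation in $L^2_t\cH$ and the other two in $L^4_t\cH$. Each of the latter gains $T^{1/4-\ep}$. The Lipschitz constant is
\[\les K^{1-\al/2+4\ep}T^{1/2-2\ep}\rho\le K^{\si-3\ga/4+7\ep}\le K^{-\ep}.\qedhere\]
\end{proof}

Define
\begin{align*}
\mathcal Tv={}&\eta(t)e^{it\mu(D)}v_0\\
&+\eta(t)\int_0^te^{i(t-t')\mu(D)}\Big(\one_{[-T,T]}\,i\theta v+\eta_TQ_K(\eta_Tv)+\cN(v)+\cR(v)\Big)dt',
\end{align*}
where $(\theta v)_n=\theta_nv_n$.

\begin{proposition}\label{prop:local}
Let $\norm{v_0}_{\cH^{-\si}}\le R\rho$ and $K\le M\le\infty$. Then $\mathcal T$ is a contraction with constant $O(K^{-\ep})$ on the real functions in the ball of radius $2R\rho\norm\eta_{H^1}$ of $Y^{-\si,b}$. Its fixed point $v$ satisfies
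\begin{equation}\label{close}
\norm{v-\eta(t)e^{it\mu(D)}v_0}_{Y^{-\si,b}}\les K^{-\ep}\rho .
\end{equation}
If $M<\infty$, then $\Psi_M(v(t))=\Phi^M(t)\Psi_M(v_0)$ for $|t|\le T$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:action},
\[\norm{\one_{[-T,T]}\theta v}_{Y^{-\si,-b'}}\les T^{b'}T^{1/2}K^{\al/2}\rho\le K^{-\ep}\rho,\]
and likewise for differences. The other three terms vanish at $v=0$ and have Lipschitz constant $O(K^{-\ep})$. This follows from Lemma \ref{lem:multi}, Proposition \ref{prop:nf}(iii) and the inclusion $\cL'^{-r}\subset Y^{-\si,-b'}$. We obtain the contraction property and \eqref{close}.

Let $M<\infty$. On $[-T,T]$, the fixed point solves \eqref{veq} with $J_k$ given by \eqref{J}. This is a Volterra equation whose nonlinear terms are smooth functions of finitely many modes. The function $\Psi_M^{-1}\Phi^M(t)\Psi_M(v_0)$ solves the same equation as long as it stays in a larger ball of radius $O(\rho)$. By Gronwall's inequality and a continuity argument, the two coincide on $[-T,T]$.
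\end{proof}

\subsection{Continuity of the flow map}
The space $Y^{-\si,b}$ changes with the datum, so continuity needs a separate argument.

\begin{proposition}\label{prop:cont}
Let $v_{0,j}\to v_0$ in $\cH^{-\si}$, all of norm at most $R\rho$, and let $M_j\to\infty$ with $M_j\le\infty$. Then the corresponding fixed points $v_j$ converge in $C([-T,T];\cH^{-\si})$ to the fixed point $v$ for $(v_0,\infty)$.
\end{proposition}
\begin{proof}
By \eqref{Z}, $\mu_j(n)\to\mu(n)$ for each $n$. Conjugating by $e^{it\mu_j(D)}$ and $e^{it\mu(D)}$, we obtain uniform contractions $\tilde{\mathcal T}_j$ and $\tilde{\mathcal T}$ of one and the same ball of $H^b_t\cH^{-\si}$. Their fixed points converge provided that $\tilde{\mathcal T}_jy\to\tilde{\mathcal T}y$ for each $y$ in the ball. By the uniform Lipschitz bound, it suffices to check this when $y$ has finitely many modes.

For such $y$, we have $e^{it\mu_j(D)}y\to e^{it\mu(D)}y$ in $H^b_t\cH$, and hence in $\cA\cap\cL$. By Proposition \ref{prop:nf}(iii), the corresponding $F_K$ and $\cR$ converge, and the high frequencies of $\cR$ are uniformly small. Only finitely many $J_k$ are nonzero, and they converge uniformly on $[-T,T]$ by the estimates in Lemma \ref{lem:action}.

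So, up to a uniformly small error, the integrand in the definition of $\mathcal T$ has a fixed finite set of modes, each converging in $H^{-b'}(\R)$. Multiplication by $e^{ict}$ is strongly continuous in $c$ on $H^{-b'}(\R)$. Hence $\tilde{\mathcal T}_jy\to\tilde{\mathcal T}y$. Finally, undoing the conjugation preserves convergence in $C([-T,T];\cH^{-\si})$, by dominated convergence.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\subsection{A priori bound}
Let $m(\xi)=\jb\xi^{-2\si}$, $E(v)=\frac12\norm v^2_{\cH^{-\si}}$ and $h(\xi)=\xi m(\xi)$. On $\Gamma_j$, put $\Sigma=\sum h(n_i)$.

\begin{lemma}\label{lem:Sigma}
We have
\begin{align*}
|\Sigma|&\les N_3\,m(N_3)&&\text{on }\Gamma_3,\\
|\Sigma|&\les m(N_4)N_1^{-\al}|\Omega|&&\text{on }\Gamma_4,\\
|\Sigma|&\les m(N_5)\big(N_1^{-\al}|\Omega|+N_5\big)&&\text{on }\Gamma_5.
\end{align*}
\end{lemma}
\begin{proof}
The function $h$ is odd, $|h'|\les m$ and $|h''(\xi)|\les m(\xi)/|\xi|$. Therefore
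\[|h(\xi)+h(\xi')|\les|\xi+\xi'|\,m\big(\min(|\xi|,|\xi'|)\big).\]
This gives the bound on $\Gamma_3$. On $\Gamma_4$ it gives $|\Sigma|\les d_1m(N_4)$, which suffices by Lemma \ref{lem:res} when $d_2\ge d_3/4$. If $d_2<d_3/4$, then $\Sigma$ is a mixed second difference of $h$, with steps $d_1$ and $d_2$, taken in the region $|\xi|\sim N_1$. So $|\Sigma|\les d_1d_2m(N_1)/N_1$, which again suffices.

On $\Gamma_5$ the bound is trivial if $N_5\ge N_1/2$. Otherwise, merge the smallest frequency with the largest. This changes $\Sigma$ by $O(N_5m(N_5))$ and $\Omega$ by $O(N_1^\al N_5)$, and we apply the bound on $\Gamma_4$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $T_0>0$ and $K\ge C(\al,s,R)(1+T_0)^{1/\ep}$. If $\norm{u_0}_{H^s}\le R$ and $K\le M<\infty$, then $v(t)=\Psi_M^{-1}\Phi^M(t)u_0$ is defined for $|t|\le T_0$ and satisfies $\norm{v(t)}_{\cH^{-\si}}\le5R\rho$.
\end{proposition}
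\begin{proof}
By \eqref{equiv} and Proposition \ref{prop:nf}(i), $\norm{v(0)}_{\cH^{-\si}}\le4R\rho$. We use Section \ref{sec:local} with $5R$ in place of $R$.

\emph{Step 1: a modified energy.} Write $\Pi[f](w)=\sum_{\Gamma_j}f\prod w_{n_i}$. Symmetrization gives
\[E'(w)[X_f(w)]=-\tfrac ij\Pi[\Sigma f](w).\]
Since $m=1$ on $[-2K,2K]$, we have $E'(v)[Q_K(v)]=0$. So $\pt E(v)=E'(v)[F_K]$.

The quantity $E'(w)[F_\La]$ vanishes at $\La=M$. By \eqref{w} and \eqref{F},
\[\La\partial_\La\big(E'(w)[F_\La]\big)=(S_3+S_4)'(w)[F_\La]+E'(w)[X_{g_4}(w)+X_{g_5}(w)],\]
where $S_j(w)=E'(w)[X_{a_j}(w)]=-\frac ij\Pi[\Sigma a_j](w)$ for $j=3,4$. Let $\one_*$ be the indicator of $\{|\Omega|\ge\La^\al N_5\}$ in $\Gamma_5$, and set
\[E_4=-\tfrac14\Pi\Big[\one_{d_1\ne0}\frac{\Sigma g_4}\Omega\Big],\qquad E_5=-\tfrac15\Pi\Big[\one_*\frac{\Sigma g_5}\Omega\Big],\qquad S_5=-\tfrac i5\Pi[(1-\one_*)\Sigma g_5].\]
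As $\Sigma$ vanishes on resonant quadruples, $E'(w)[X_{g_4}+X_{g_5}]=(E_4+E_5)'(w)[Lw]+S_5(w)$. By \eqref{weq}, the modified energy $\mathbf E=E(v)+\int_K^M(E_4+E_5)(w)\frac{d\La}\La$ therefore satisfies
\begin{equation}\label{flux}
\pt\mathbf E=\int_K^M\Big((E_4+E_5)'(w)[Q_\La(w)+F_\La]-(S_3+S_4)'(w)[F_\La]-S_5(w)\Big)\frac{d\La}\La .
\end{equation}

By Lemmas \ref{lem:symb} and \ref{lem:Sigma}, the symbols of these forms are bounded by constant multiples of
\begin{gather*}
S_3:\ \La^{-\al}m(N_3),\qquad S_4:\ \La^{-\al-\ga}\la^{-\ka}N_4^{-1},\qquad S_5:\ \La^{-\al-\ga}m(N_5),\\
E_4:\ \La^{-2\al}m(N_4),\qquad E_5:\ \La^{-2\al-\ga}m(N_5)N_5^{-1}.
\end{gather*}
For $S_4$ we used that $|h(n)|\les\La\la^{-\ka}$ when $|n|\le2\La$, which follows from \eqref{out} and $\ka\le2\si$. The same inequality shows that $E_4$ also obeys the bound listed for $S_4$.

If $\norm v_{\cH^{-\si}}\les\rho$, Bernstein's inequality and \eqref{p3} give $|E_4|+|E_5|\les\La^{1-2\al}\la^{4\si}\rho^4$. Hence\begin{equation}\label{bdry}
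|\mathbf E-E(v)|\les K^{-1}\rho^2 .
\end{equation}

\emph{Step 2: one time step.} Suppose that $\norm{v(t_0)}_{\cH^{-\si}}\le5R\rho$, and translate time so that $t_0=0$. For a fixed $\chi\in C_c^\infty(-1,1)$ we claim that
\begin{equation}\label{step}
\Big|\int\chi(t/T)\,\pt\mathbf E\,dt\Big|\les TK^{-\ep}\rho^2 .
\end{equation}
On $[-T,T]$ we may replace $v$ by $\eta_T$ times the fixed point of Proposition \ref{prop:local}, and compute $w$ and $F_\La$ from this function. Its $\cA^{-\si}$ norm is $O(\rho)$. By \eqref{shortL4}, its $\cL^{-\si}$ norm $\Theta$ satisfies $\Theta^4\les TK^{1/2+12\ep}\rho^4$.

Let $\bar w$ and $\bar F$ be the restrictions of $w^\sharp$ and $F_\La^\sharp$ to $|n|\le2\La$. Proposition \ref{prop:nf} and Cauchy--Schwarz give
\begin{gather*}
\norm{\bar w}_\cL\les\la^\si\Theta,\qquad\norm{\bar w}_\cA\les\la^\si\rho,\qquad\norm{\bar w}_\cW\les K^{1/2}\la^{\si+1/2}\rho,\\
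\norm{m\bar w}_\cW\les K^{1/2}\la^\nu\rho,\qquad\norm{\cD\bar w}_\cW\les\delta,\qquad\norm{\cD m\bar w}_\cW\les\delta\la^{-\ga},\\
\la^{-\ka}\norm{\bar F}_{\cL'}+\norm{m\bar F}_{\cL'}\les K^{-\ga}\Theta^3 .
\end{gather*}

The function $\chi(t/T)$ has $\cW$ norm $O(1)$. So each term of \eqref{flux} at scale $\La$ is controlled by the products in the table below. Different rows for one term correspond to whether $Q_\La$ or $F_\La$ occupies the slot of the smallest frequency.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{term}&\text{majorant}&e\\\hline
S_5,\ E_4'[Q_\La]&\La^{1-2\al}(m\bar w)\,\bar w^4&4\si+\nu-1-2\ga\\
E_4'[Q_\La],\ E_5'[Q_\La]&\La^{1-2\al}(\la^{-\ka}+\cD m\bar w)\,\bar w^5&5\si-2\ga-\ka-\frac12\\
E_5'[Q_\La]&\La^{-2\al-\ga}\,\bar w^6&6\si-3\ga-1\\
S_3'[F]&\La^{-\al}(m\bar w)\,\bar w\,\bar F&\si+\nu+\ka-1-\ga\\
S_3'[F],\ S_4'[F],\ E_4'[F]&\La^{-\al}\bar w^2\big(m\bar F+\la^{-\ka}(\cD\bar w)\bar F\big)&2\si-\ga-\frac12\\
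S_4'[F],\ E_4'[F]&\La^{-\al-\ga}\la^{-\ka}\,\bar w^3\,|D|^{-1}\bar F&3\si-2\ga-\frac12\\
E_5'[F]&\La^{-2\al}(\cD m\bar w)\,\bar w^3\bar F&3\si-2\ga-1\\
E_5'[F]&\La^{-2\al-\ga}\,\bar w^4\,|D|^{-1}m\bar F&4\si-3\ga-1
\end{array}\]
In the first three rows, place four factors $\bar w$ in $\cL$ and the rest in $\cW$. In the other rows, place the factor containing $\bar F$ in $\cL'$, one factor $\bar w$ in $\cL$, and the rest in $\cW$. In the two rows containing $|D|^{-1}$, use \eqref{p2} to place one of the remaining factors in $\cA$ instead of $\cW$.

Each row is then $\les K^{-1/2-2\ga}\rho\,\Theta^4\la^e$, with $e$ as listed. Every $e$ is negative, by \eqref{num} and $\ga\le1$. Integrating in $\La$, we bound the left side of \eqref{step} by $TK^{3\si-2\ga+12\ep}\rho^2$. This proves the claim.

\emph{Step 3: iteration.} Let $\varphi\in C_c^\infty(-\frac14,\frac14)$ have integral one. Put $t_j=jT/2$ and $\mathbf E_j=\int\varphi(t)\mathbf E(t_j+Tt)\,dt$. Suppose that $\norm{v(t_j)}_{\cH^{-\si}}\le5R\rho$. Then \eqref{step}, with $\chi(t)=\int_{t-1/2}^t\varphi$, gives
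\[|\mathbf E_{j+1}-\mathbf E_j|\les TK^{-\ep}\rho^2 .\]
Also, \eqref{close} and \eqref{bdry} give $|\mathbf E_j-E(v(t))|\les K^{-\ep}\rho^2$ for $|t-t_j|\le T$. By induction on $j\le2T_0/T$,
\[E(v(t))\le E(v(0))+C(1+T_0)K^{-\ep}\rho^2\le\tfrac12(5R\rho)^2,\qquad0\le t\le T_0,\]
by the choice of $K$. Negative times are treated in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $R$ and $T_0$, and choose $K$ as in Proposition \ref{prop:apriori}. Let $u_{0,j}\to u_0$ in $H^s$, all of norm at most $R$, and let $M_j\to\infty$ be finite. By Proposition \ref{prop:nf}(i), $\Psi_{M_j}^{-1}u_{0,j}\to\Psi_\infty^{-1}u_0$.

The a priori bound lets us apply Propositions \ref{prop:local} and \ref{prop:cont} on finitely many consecutive intervals of length $T$. We find that $\Psi_{M_j}^{-1}\Phi^{M_j}(t)u_{0,j}$ converges in $\cH^{-\si}$, uniformly on $[-T_0,T_0]$. The limit $v$ is obtained by iterating the fixed point construction with $M=\infty$, and it satisfies $\norm{v(t)}_{\cH^{-\si}}\le5R\rho$. Applying $\Psi_{M_j}$, we see that $\Phi(t)u_0=\Psi_\infty v(t)$ exists.

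Since the bound now holds for $M=\infty$ as well, the same iteration proves (i) when some $M_j$ are infinite. Statement (iii) follows from \eqref{equiv} and the choice of $K$. The group property passes from $\Phi^M$ to $\Phi$ by (i).

Finally, let $u$ be the smooth solution with a smooth datum $u_0$, which is global by \cite{MV}. The difference $e=\Phi^M(t)u_0-u$ satisfies
\[\pt\norm e_{L^2}^2\les\norm{\px u}_{L^\infty}\norm e^2_{L^2}+\norm e_{L^2}\norm{Q_M(u)-\px(u^2)}_{L^2}.\]
So $e\to0$ as $M\to\infty$, which proves (ii).\qed

\subsection{Proof of Proposition \ref{prop:nonunif}}
Take $R=3$ and $M=\infty$, and choose $K$ so that $T=t$. Let $n\ge3K$. At the quadruple $(n,n,-n,-n)$, only two terms of \eqref{aq} survive. Each equals $n^{-\al}(2^\al-1)^{-1}q\dot q$, evaluated at $(n,n,-2n)$. Since $\int_K^\infty q\dot q\,\frac{d\La}\La=\frac12$, we get
\[Z(n,n)=-\frac{2n^{-\al}}{2^\al-1}.\]
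For $v_0=2An^\si\cos(nx)$ it follows that $\mu(n)=\omega(n)-cA^2n^{2\si-\ga}$, with $c=2/(2^\al-1)$.

Compare $A=1$ with $A^2=1+\pi/(cTn^{2\si-\ga})$. Since $2\si>\ga$, the distance between the two data tends to zero as $n\to\infty$, while the two phases $T\mu(n)$ differ by $\pi$. By \eqref{close}, the two fixed points are at distance at least $\rho$ in $\cH^{-\si}$ at time $T$. Since $\Psi_\infty$ is bi-Lipschitz and $\Phi(T)\Psi_\infty v_0=\Psi_\infty v(T)$, the claim follows from \eqref{equiv}.\qed

\section{Symplectic non-squeezing}\label{sec:ns}

As in \cite{B94,CKSTT05,Kwak}, we pass to the limit in the finite-dimensional theorem. Gromov's theorem \cite{Gro} states that a symplectic diffeomorphism of $\C^d$ cannot map a ball of radius $r_2$ into a cylinder $\{|z_{n_0}-z|\le r'\}$ with $r'<r_2$.

\begin{proof}[Proof of Theorem \ref{thm:ns}]
Since $\al>7/4$, we can choose $s$ with $\frac23(1-\al)<s<-\frac12$. Theorem \ref{thm:main} applies in both $H^s$ and $H^{-1/2}$. The two flows agree on $H^{-1/2}$, since both are limits of $\Phi^M$.

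Fix $r'\in(r_1,r_2)$ and let $M\ge n_0$ be an integer. On the modes $|n|\le2M$, equation \eqref{trunc} reads $\pt z_n=i\,\partial H_M/\partial\bar z_n$, where
\[H_M=\sum_{1\le n\le2M}n^\al|u_n|^2+\tfrac13\Pi[q_M](u).\]
So $\Phi^M(t)$ restricts to a symplectic diffeomorphism of $\C^{2M}$. Let $u_*^M$ be the restriction of $u_*$ to these modes. By Gromov's theorem there is $u^M$ such that
\[\norm{u^M-u_*^M}_*\le r_2,\qquad|z_{n_0}(\Phi^M(t)u^M)-z|>r'.\]

Along a subsequence, $u^M$ converges weakly in $H^{-1/2}$ to some $u_0$, and $\norm{u_0-u_*}_*\le r_2$. The embedding $H^{-1/2}\subset H^s$ is compact, so the convergence is strong in $H^s$. By Theorem \ref{thm:main}(i), $\Phi^M(t)u^M\to\Phi(t)u_0$ in $H^s$ along this subsequence. Hence $|z_{n_0}(\Phi(t)u_0)-z|\ge r'>r_1$.
\end{proof}

\end{document}
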